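\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.8cm,right=2.8cm,top=2.4cm,bottom=2.4cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheoremstyle{colon}{}{}{\itshape}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{fact}{Fact}
\newtheorem*{clm}{Claim}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Tomin}{\textnormal{T}^{\textnormal{o-min}}}
\newcommand{\Next}{\textnormal{Next}}

\title{\normalsize\textbf{A SHORT PROOF OF THE NON-AXIOMATIZABILITY OF O-MINIMALITY}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-0.6in}

\begin{abstract}
Let $\cL$ contain the language of ordered fields and at least one further predicate or function symbol of positive arity. Rennet proved that every recursive list of first-order consequences of o-minimality in $\cL$ has a model which is a locally o-minimal, definably complete real closed field, yet is not elementarily equivalent to an ultraproduct of o-minimal structures. His proof uses nonstandard models of Peano Arithmetic and G\"odel's Second Incompleteness Theorem. We deduce the theorem directly from the halting problem, without interpreting arithmetic. The gaps of a finite subset of the line can store any finite set of tuples of natural numbers, and a program with a clock halts exactly when some finite set contains its initial configuration and is closed under taking a step.
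\end{abstract}

\section{Introduction}

A class of structures defined by a finiteness condition may or may not have a recursively axiomatizable common theory. Finite fields do, by a theorem of Ax \cite{Ax}. The class of all finite structures in a sufficiently rich language does not, by a theorem of Trakhtenbrot \cite{Tr}.

\textit{O-minimality} is another finiteness condition: it asks that each definable set in one variable be made up of finitely many points and intervals (see \cite{VdD}). Write $\Tomin$ for the common theory of the o-minimal $\cL$-structures. Its models are the structures elementarily equivalent to ultraproducts of o-minimal ones, and are called \textit{pseudo-o-minimal}.

Two axiom schemas visibly belong to $\Tomin$. \textit{Local o-minimality (LOM)} says that a definable subset of the line contains or avoids some interval on each side of any given point. \textit{Definable completeness (DC)} says that such a set has a supremum if it is non-empty and bounded above. Schoutens \cite{Sch} asked whether schemas of this kind suffice to axiomatize $\Tomin$. Rennet \cite[Theorem 1]{Ren} showed that, over the theory RCF of real closed fields, no recursive list does.

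\begin{thm}[Rennet]\label{main}
Suppose that $\cL$ contains $\cL_{RCF}=\{+,\times,<,0,1\}$ and a further predicate or function symbol of positive arity. Let $\Lambda$ be a recursively enumerable set of $\cL$-sentences true in all o-minimal $\cL$-expansions of the real field; for instance, any recursive subset of $\Tomin$. Then some model of LOM+DC+RCF+$\Lambda$ is not elementarily equivalent to any ultraproduct of o-minimal $\cL$-structures.
\end{thm}

The statement in \cite{Ren} leaves two hypotheses tacit. The truth of $\Lambda$ in o-minimal structures enters in the proof there, where $\Lambda$ is a candidate axiomatization of $\Tomin$. It cannot be dropped, or replaced by consistency with $\Tomin$: if the only new symbol is a predicate and $\Lambda$ says that it is empty, then all models of RCF+$\Lambda$ are o-minimal. Positive arity is needed because naming constants preserves o-minimality.

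Rennet builds an auxiliary theory of fields containing a model of Peano Arithmetic, and uses the Second Incompleteness Theorem to get a model with a nonstandard proof of a contradiction. He then truncates the arithmetic, verifies LOM+DC for the truncation, and transfers the coded proof first to the truncation and then to the factors of an ultraproduct. The only other proof we know, that of Sinclair \cite{Sin}, adapts this argument to a more general setting. Meir \cite{Meir} constructs a model of LOM+DC that is not pseudo-o-minimal by violating a pigeonhole principle, but his structure is not a field, and he does not treat arbitrary $\Lambda$.

None of these steps is needed below. Like Rennet, we use the completeness theorem, \L o\'s' Theorem and the o-minimality of the real field. Our only other input is the unsolvability of the halting problem. We write down one sentence for each input of a program, and need its meaning only in o-minimal structures, where the set it describes is really finite. All choices of the new symbol are handled together.

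The ideas have clear precedents. Testing $\Lambda$ on the real field with a finite set, and recovering finiteness from o-minimality, both come from \cite{Ren}. The reduction follows the pattern of Trakhtenbrot's theorem, though it does not use that theorem; see \cite{Sim} for a proof of it by register machines, and \cite{GS} for an analogue for finitely representable databases. Counter machines were coded in a single unary predicate over Presburger arithmetic by Downey \cite{Dow}, and by Horbach, Voigt and Weidenbach \cite{HVW}, who also store configurations in delimited blocks.

Section 2 contains a coding lemma and recalls the halting problem. Section 3 proves Theorem \ref{main}.

\section{Preliminaries}

Fix a symbol $S\in\cL\setminus\cL_{RCF}$ of arity $d\geq1$. Let $N(x)$ be the formula $S(x,\dots,x)$ if $S$ is a predicate symbol, and $S(x,\dots,x)=1$ if it is a function symbol. We regard $\NN$ as a subset of every ordered field.

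For finite $X\subset\RR$, let $\RR_X$ be the following $\cL$-expansion of the real field. The symbol $S$ names the set $X\times\RR^{d-1}$ or its characteristic function. Every other new symbol is interpreted \textit{trivially}, that is, as the empty relation or with constant value $0$. Then $N$ defines $X$. All these interpretations are semialgebraic, so $\RR_X$ is o-minimal by Tarski's quantifier elimination \cite[Chapter 2]{VdD}.

\begin{lem}\label{gaps}
For each $m\geq1$ there is an $\cL$-formula $\varphi(v_1,\dots,v_m)$ such that:
\begin{enumerate}[(i)]
\item $\varphi$ defines a finite set in every o-minimal $\cL$-expansion of an ordered field;
\item every finite $F\subset\NN^m$ is the set defined by $\varphi$ in some $\RR_X$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D$ be the boundary of $N$, that is, the definable set of those $x$ such that every open interval around $x$ meets both $N$ and its complement. Let $\varphi$ say:
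\begin{quote}
$v_1,\dots,v_m\geq0$, and there are consecutive elements $x_0<\dots<x_m$ of $D$ such that $x_i=x_{i-1}+v_i+2$ for $1\leq i\leq m$.
\end{quote}
In an o-minimal structure $D$ is finite. Since the $x_i$ determine the $v_i$, this gives (i).

For (ii), write out the tuples of $F$ one after another, separated by entries $-1$, to obtain a sequence $a_1,\dots,a_s$. Let $X$ be the set with least element $0$ whose successive gaps are the positive numbers $a_1+2,\dots,a_s+2$. In $\RR_X$ we have $D=X$. So $\varphi$ holds precisely of the blocks of $m$ consecutive terms of the sequence that contain no $-1$, and these are the tuples of $F$.
\end{proof}

A \textit{register program} acts on registers $r_1,\dots,r_k$ holding natural numbers. It has lines $1,\dots,\ell$, each carrying an instruction of one of two forms, where $1\leq j\leq k$ and $0\leq p,p'\leq\ell$:
\begin{enumerate}[(A)]
\item add $1$ to $r_j$ and go to line $p$;
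\item if $r_j=0$, go to line $p$; otherwise subtract $1$ from $r_j$ and go to line $p'$.
\end{enumerate}
On input $n$ it starts at line $1$, with $r_1=n$ and the other registers $0$. It \textit{halts} if it is sent to line $0$. Such programs compute all partial recursive functions (\cite{Lam}, \cite[Chapter 11]{Min}), so the unsolvability of the halting problem takes the following form.

\begin{fact}
There is a register program such that, if $H\subset\NN$ is the set of inputs on which it halts, then $\NN\setminus H$ is not recursively enumerable.
\end{fact}

\noindent\textbf{Note:} We may assume that $\cL$ is effectively presented. Indeed, calling $\Lambda$ recursively enumerable presupposes an effective coding of its symbols, and it suffices to prove the theorem for the sublanguage formed by these, $S$ and $\cL_{RCF}$. This is because interpreting the remaining symbols trivially preserves o-minimality, LOM and DC, while reducts of pseudo-o-minimal structures are pseudo-o-minimal.

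\section{Proof of Theorem 1}

Fix a program and a set $H$ as in the Fact. A \textit{configuration} is a tuple $u=(t,q,r_1,\dots,r_k)$ of natural numbers recording the time, the current line and the registers. Let $\Next(u,u')$ be the conjunction of $t'=t+1$ with the disjunction, over the lines $i=1,\dots,\ell$, of the formulas
\[
q=i\ \land\ \theta_i\ \land\ \bigwedge_{h\neq j}r'_h=r_h .
\]
Here $r_j$ is the register named on line $i$, and $\theta_i$ transcribes the instruction on that line:
\begin{enumerate}[(A)]
\item $r'_j=r_j+1\land q'=p$;
\item $(r_j=0\land r'_j=0\land q'=p)\ \lor\ (r_j\neq0\land r'_j+1=r_j\land q'=p')$.
\end{enumerate}
In any ordered field, if $u$ is a configuration, then $\Next(u,u')$ holds exactly when $u'$ is the configuration following $u$. There is no such $u'$ if $q=0$.

Take $\varphi$ from Lemma \ref{gaps} with $m=k+2$. For $n\in\NN$, let $\sigma_n$ be the sentence
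\[
\varphi(0,1,n,0,\dots,0)\ \land\ \forall u\,\forall u'\,\bigl(\varphi(u)\land\Next(u,u')\rightarrow\varphi(u')\bigr).
\]

\begin{clm}
If $n\in H$, then $\sigma_n$ holds in some $\RR_X$. If $n\notin H$, then $\sigma_n$ fails in every o-minimal $\cL$-expansion of an ordered field.
\end{clm}

Let $F$ be the set of configurations reached on input $n$. It contains $(0,1,n,0,\dots,0)$ and is closed under $\Next$. If $n\in H$, then $F$ is finite, so by Lemma \ref{gaps}(ii) it is defined by $\varphi$ in some $\RR_X$, and this structure satisfies $\sigma_n$. If $n\notin H$, then $F$ is infinite, since the time increases at each step. By induction on the time, $\varphi$ holds of every element of $F$ in any expansion of an ordered field satisfying $\sigma_n$. By Lemma \ref{gaps}(i), no such expansion is o-minimal. This proves the claim.

Now let $\Gamma$ be LOM+DC+RCF+$\Lambda$. Since $\Gamma$ is recursively enumerable and $n\mapsto\sigma_n$ is recursive, the set
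\[
E=\{n\in\NN \mid \Gamma\vdash\neg\sigma_n\}
\]
is recursively enumerable. Every $\RR_X$ satisfies $\Gamma$, so $E\subseteq\NN\setminus H$ by the first half of the claim. By the Fact, the inclusion is strict. Choose $n$ belonging to neither $H$ nor $E$.

As $n\notin E$, the completeness theorem gives a model $\R$ of $\Gamma+\sigma_n$. Suppose that $\R$ were elementarily equivalent to an ultraproduct of o-minimal $\cL$-structures. By \L o\'s' Theorem, some factor would satisfy $\sigma_n$ together with the finitely many axioms for ordered fields. As $n\notin H$, this contradicts the second half of the claim. \hfill$\square$

\bigskip

\noindent\textbf{Note:} The proof needs $\Lambda$ to hold only in the structures $\RR_X$. Rennet's argument tests $\Lambda$ only on finite initial segments of $\NN$. Although Theorem \ref{main} does not call for it, we too can restrict to the sets $X=\{0,\dots,s\}$, by replacing the gaps with a variant of G\"odel's coding by divisibility. Put $[v]=\sum_{i=1}^m v_ib^{i-1}$, take for $\varphi$ the formula
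\[
\bigwedge_{i=1}^m(v_i\in D\land v_i<b)\ \land\ \exists y\in D\ \bigl(y\,(a+[v])=c\bigr)
\]
with parameters $a,b,c$, and prefix $\sigma_n$ by $\exists a\,\exists b\,\exists c$. Part (i) of Lemma \ref{gaps} holds for all parameters, since $\varphi$ defines a subset of $D^m$. For (ii), choose a positive integer $b$ above all entries of $F$ and an integer $a>b^{m|F|}$, and put $c=\prod_{f\in F}(a+[f])$ and $s=\max(b,c)$. Then $\varphi$ holds on $F$. If $v\in\{0,\dots,b-1\}^m\setminus F$, then $c$ is congruent modulo $a+[v]$ to $\prod_{f\in F}([f]-[v])$, which is non-zero and less than $a$ in absolute value, so $\varphi(v)$ fails. The rest of the proof is unchanged.

\end{document}
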